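\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\irk}{irk}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cd}{cd}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fa}[1]{\F_p[\![#1]\!]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title{Inner rank and two-dimensional pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a pro-$p$ group of cohomological dimension at most $2$, not necessarily finitely generated, which has a free normal subgroup with $p$-adic analytic quotient. We prove that $\Fa{G}$ is a Sylvester domain whose inner rank is the limit of the normalized ranks over the finite quotients of $G$. The same holds under a second hypothesis, satisfied by all one-relator pro-$p$ groups whose relator has Zassenhaus degree prime to $p$. This extends the theorem of Jaikin-Zapirain and Souza on finitely generated free-by-$\Z_p$ groups. We also prove converses, and we answer a question of theirs for several classes of groups.
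\end{abstract}

\maketitle

\section{Introduction}

The inner rank $\irk_R(A)$ of a matrix $A$ over a ring $R$ is the least $n$ such that $A$ factors through $R^n$. It dominates every Sylvester matrix rank function on $R$, and $R$ is a \emph{Sylvester domain} when it is one of these functions. Such rings were introduced by W. Dicks and E. Sontag \cite{DS}, following work of P. Cohn. They embed into division rings in a way that preserves the inner rank \cite[Thm. 7.5.13]{Co}.

For a pro-$p$ group $G$, the normalized ranks over the finite quotients of $G$ converge to a Sylvester matrix rank function $\rk_G$ on $\Fa{G}$ (see Paragraph~\ref{ss:rank}). A. Jaikin-Zapirain \cite{Ja20} showed that $\rk_G$ is the inner rank when $G$ is free of finite rank. With H. Souza he extended this to finitely generated torsion-free groups which are virtually free-by-$\Z_p$ \cite[Thm. 1.1]{JS}. We remove finite generation from their theorem and replace $\Z_p$ by an arbitrary $p$-adic analytic group. We also give a version which needs no free normal subgroup.

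\begin{thm}\label{main}
Let $G$ be a pro-$p$ group with $\cd G\le 2$. Assume one of the following.
\begin{enumerate}[label=\upshape(\roman*)]
\item $G$ is free-by-analytic, that is, it has a free pro-$p$ normal subgroup $N$ such that $G/N$ is $p$-adic analytic.
\item There are a non-zero profinite $\Fa{G}$-module $L$, a chain $L=L_0\ge L_1\ge\cdots$ of open submodules with trivial intersection and an integer $c\ge 1$ such that $G$ acts trivially on each $L_j/L_{j+1}$, the sequence $\dim L/L_j$ grows subexponentially, and the map $H_2(G,L/L_{j+c})\to H_2(G,L/L_j)$ is zero for all $j$.
\end{enumerate}
Then $\irk_{\Fa{G}}=\rk_G$. In particular, $\Fa{G}$ is a Sylvester domain and $\rk_G$ is integer-valued.
\end{thm}

A torsion-free virtually free-by-$\Z_p$ group has $\cd G\le2$ by J.-P. Serre's theorem \cite{Se}. It satisfies (i), with $N$ the normal core of the free kernel. Thus Theorem~\ref{main} contains \cite[Thm. 1.1]{JS}. The assumption $\cd G\le 2$ is necessary for finitely generated groups \cite[Prop. 3.3]{JS}. Condition (ii) can often be read off from the initial forms of the relators.

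\begin{cor}\label{onerel}
Let $G=\langle x_1,\dots,x_d\mid r\rangle$ be a one-relator pro-$p$ group. Suppose that the initial form of $r$ for the $p$-Zassenhaus filtration is a Lie polynomial, as is always the case when its degree is prime to $p$. Then $\irk_{\Fa{G}}=\rk_G$.
\end{cor}

Example~\ref{ex1} gives a finitely presented group covered by (i) which is not virtually free-by-$\Z_p$. Example~\ref{ex2} gives a group covered by Corollary~\ref{onerel} which is not free-by-analytic.

Jaikin-Zapirain and Souza ask whether $\irk_{\Fa{G}}=\rk_G$ whenever $\Fa{G}$ is a Sylvester domain \cite[Question 1]{JS}. We compare both properties with the vanishing of
\[\beta_2(G)=\inf_U\frac{\dim H_2(U,\F_p)}{|G:U|},\]
where $U$ runs over the open normal subgroups of $G$.

\begin{thm}\label{char}
For a finitely generated pro-$p$ group $G\neq 1$ consider the conditions:
\begin{enumerate}[label=\upshape(\Alph*)]
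\item $\irk_{\Fa{G}}=\rk_G$;
\item $\cd G\le 2$ and $\beta_2(G)=0$;
\item $\Fa{G}$ is a Sylvester domain.
\end{enumerate}
Then \textup{(A)} implies \textup{(B)}, and \textup{(B)} implies \textup{(C)}. Moreover:
\begin{enumerate}[label=\upshape(\arabic*)]
\item If $G$ is virtually residually (torsion-free $p$-adic analytic), then each of \textup{(A)} and \textup{(B)} holds if and only if $G$ is free-by-analytic and $\cd G\le2$.
\item The three conditions are equivalent if $G$ is free-by-analytic, or is the pro-$p$ completion of a finitely generated residually torsion-free nilpotent group.
\item If $G$ is virtually residually (torsion-free virtually abelian), then each of the three conditions holds if and only if $G$ is torsion-free and virtually free-by-$\Z_p$.
\end{enumerate}
\end{thm}

For groups which are residually (torsion-free $p$-adic analytic), the integrality of $\rk_G$ was known \cite[Cor. 5.5]{JSh}; see \cite{FN} for recent examples of such groups. What (1) adds is the comparison with the inner rank. For abstract groups, free kernels are obtained from the vanishing of the second $L^2$-Betti number by S. Fisher \cite{Fi}, Fisher and K. Klinge \cite{FK}, and Fisher and P. S\'anchez-Peralta \cite{FS}. Parts (1) and (3) contain pro-$p$ counterparts of those results. We have not been able to decide whether (B) implies (A), or (C) implies (B), in general. So \cite[Question 1]{JS} is not settled here for all groups.

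Part (3) rests on a result which holds in every cohomological dimension.

\begin{thm}\label{univ}
Let $G$ be a pro-$p$ group with an open subgroup $H$ that is residually (finitely generated torsion-free virtually abelian). Then $\rk\le\rk_G$ for every Sylvester matrix rank function $\rk$ on $\Fa{G}$. If $H=G$, then $\Fa{G}$ has a universal division ring of fractions, whose rank function is $\rk_G$.
\end{thm}

The proof in \cite{JS} embeds $\Fa{G}$ into a valued division ring by means of skew power series. Our proof of Theorem~\ref{main} constructs no embedding. After the preliminaries of Section~\ref{s:setup}, we introduce in Section~\ref{s:red} the reduced modules, in which every non-zero element carries positive dimension. We show that it suffices to prove that $\Tor_1$ vanishes on pairs of reduced modules. A composition series of a regular representation then gives large spaces of homomorphisms which kill a given class in $\Tor_1$. In Section~\ref{s:main} we use (i) or (ii) to deduce that the class itself is zero. Section~\ref{s:onerel} treats one-relator groups and the examples. Theorems~\ref{univ} and~\ref{char} are proved in Sections~\ref{s:univ} and~\ref{s:char}.

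\section{The setup}\label{s:setup}

\subsection{General notation}
We write $k=\F_p$ and $S=k[\![G]\!]$, and $I$ is the augmentation ideal of $S$. The letters $U,U',\dots$ denote open normal subgroups of $G$. Subgroups and submodules are closed, modules are profinite, and homomorphisms are continuous. Modules are left $S$-modules unless stated otherwise, and a right module is regarded as a left one through $gx=xg^{-1}$. Tensor products and $\Tor$ are completed. The symbol $\otimes$ means $\otimes_k$ with the diagonal action, so that $\Tor_i^S(M',M)=H_i(G,M'\otimes M)$.

We use the following standard facts \cite{Br,RZ}. A module $M$ with $\dim k\otimes_SM=n<\infty$ is generated by any lift of a basis of $k\otimes_SM$ (Nakayama's lemma). A module $M$ is free if and only if $H_1(G,M)=0$, and in that case $M\otimes V$ is free for all $V$. Homology commutes with inverse limits of groups and modules. Shapiro's lemma gives $H_i(G,k[\![G/N]\!]\otimes V)\cong H_i(N,V)$, naturally in $V$. Finally, if $\cd G\le 2$, then $H_2(G,-)$ preserves injections.

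\subsection{Rank and dimension}\label{ss:rank}
We refer to \cite[Sec. 2.4]{JS} for Sylvester matrix rank functions and universal division rings. A matrix $A\in\Mat_{s\times m}(S)$ defines a linear map $A_V\colon V^m\to V^s$ for each module $V$. For a finitely generated module $M$ and a normal subgroup $N$ put
\[\rk_{G/N}A=\sup_{U\ge N}\frac{\rank A_{k[G/U]}}{|G:U|},\qquad
\dim_{G/N}M=\inf_{U\ge N}\frac{\dim\Hom(M,k[G/U])}{|G:U|}.\]
Then $\dim_G(S^m/S^sA)=m-\rk_GA$, and the right module $S^s/AS^m$ has dimension $s-\rk_GA$. Clearly $\rk_GA>0$ if $A\ne0$.

\begin{lem}\label{basic}
Let $M$ be a finitely generated module and let $V,W$ be finite modules.
\begin{enumerate}[label=\upshape(\arabic*)]
\item $\dim\Hom(M,V\otimes W)\le\dim W\cdot\dim\Hom(M,V)$.
\item $\dim\Hom(M,V)\ge\dim_GM\cdot\dim V$. In particular, $\rank A_V\le\rk_GA\cdot\dim V$ for every matrix $A$.
\item If $U'\le U$, then $\dim_{G/U'}M\le\dim_{G/U}M$.
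\end{enumerate}
\end{lem}
\begin{proof}
The composition factors of $W$ are trivial and $\Hom(M,-)$ is left exact, which gives (1). If $U'$ acts trivially on $V$, then $V\otimes k[G/U']\cong k[G/U']^{\dim V}$. Hence (1) yields $\dim V\cdot\dim_{G/U'}M\le\dim\Hom(M,V)$, and this proves (2) and (3).
\end{proof}

By (3), $\rk_G$ is a limit of Sylvester matrix rank functions. It is therefore such a function, it agrees with the one in \cite{JS}, and $\rk_G\le\irk_S$.

\subsection{Analytic quotients}\label{ss:an}
Let $G/N$ be $p$-adic analytic, and choose a torsion-free open normal subgroup $H$ of $G/N$. The ring $\Lambda=k[\![H]\!]$ is a Noetherian domain \cite{AB}. By a theorem of M. Harris, $\rk_H$ is the rank over its Ore division ring $\mathcal Q$ (see \cite[Thm. 2.1]{BLLS}). For a finitely generated right $\Lambda$-module $Z$ let $\nu(Z)$ be the $\mathcal Q$-dimension of its localization, divided by $|G/N:H|$. The function $\nu$ is additive on exact sequences. Applying Harris' theorem to a presentation matrix of $k[\![G/N]\!]\otimes_SM$ gives
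\begin{equation}\label{harris}
\nu\bigl(\Hom(M,k[\![G/N]\!])\bigr)=\dim_{G/N}M
\end{equation}
for finitely generated $M$. In particular, $|G/N:H|\cdot\rk_{G/N}$ is integer-valued.

\begin{lem}\label{attain}
Let $\mathcal C$ be the class of torsion-free $p$-adic analytic pro-$p$ groups, or its subclass of virtually abelian groups. If $G$ is virtually residually $\mathcal C$, then for each matrix $A$ over $S$ there is a normal subgroup $N$ such that $G/N$ is virtually in $\mathcal C$ and $\rk_{G/N}A=\rk_GA$.
\end{lem}
\begin{proof}
The class $\mathcal C$ is closed under subgroups and finite products. So some $U$ is residually $\mathcal C$, and the normal subgroups $N\le U$ of $G$ with $U/N\in\mathcal C$ form a directed family with trivial intersection. Every open subgroup contains one of them, whence $\rk_GA=\sup_N\rk_{G/N}A$. The supremum is attained because these numbers lie in $|G:U|^{-1}\Z$.
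\end{proof}

\subsection{The Jacobian matrix}\label{ss:jac}
Let $G=\langle x_1,\dots,x_d\mid r_1,\dots,r_e\rangle$. Put $X_j=x_j-1$ and write $r_i-1=\sum_jX_jr_{ji}$ in $k\langle\!\langle X_1,\dots,X_d\rangle\!\rangle$. The matrix $J=(r_{ji})$ fits into an exact sequence of right modules
\[S^e\xrightarrow{\ J\ }S^d\longrightarrow S\longrightarrow k\longrightarrow0.\]
If the presentation is minimal and $\cd G\le2$, then the image of $J$ is free of rank $\dim H_2(G,k)=e$, so $J$ is injective.

\begin{lem}\label{jac}\leavevmode
\begin{enumerate}[label=\upshape(\arabic*)]
\item If $J$ is injective, then $\cd G\le2$, $H_2(G,V)=\ker J_V$ for all $V$, and $\beta_2(G)=e-\rk_GJ$.
\item If $\rk_GJ=e$, then $J$ is injective.
\item If $G/N$ is $p$-adic analytic and $\rk_{G/N}J=e$, then $\cd G\le 2$ and $N$ is free.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) holds because the sequence above is then a free resolution. If $Jv=0$, then $\rk_GJ+\rk_Gv\le e$, which proves (2). In (3) we have $\rk_GJ=e$, so $H_2(N,k)$ is the kernel of $J$ on $k[\![G/N]\!]^e$. This is a torsion-free $\Lambda$-module with $\nu=0$ by \eqref{harris}, so it vanishes.
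\end{proof}

\section{Reduced modules}\label{s:red}

In this section $G$ is an arbitrary pro-$p$ group.

\begin{defn}
A finitely generated module $M$ is \emph{reduced} if $\dim_G(M/Sx)<\dim_GM$ for every non-zero $x\in M$.
\end{defn}

\begin{lem}\label{red}\leavevmode
\begin{enumerate}[label=\upshape(\arabic*)]
\item Every finitely generated module $M$ has a reduced quotient of dimension $\dim_GM$.
\item Let $M_0$ be an open submodule of a reduced module $M$. There is $\varepsilon>0$ such that, for all small enough $U$,
\[\dim_{G/U}(M/Sx)\le\dim_GM-\varepsilon\quad\text{for all }x\in M\setminus M_0.\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take a chain of submodules $T_\alpha$ with $\dim_GM/T_\alpha=\dim_GM$, and let $T$ be the closure of its union. The set $\Hom(M,k[G/U])$ is finite, so $\Hom(M/T,k[G/U])=\Hom(M/T_\alpha,k[G/U])$ for some $\alpha$ depending on $U$. Hence $\dim_GM/T=\dim_GM$, and Zorn's lemma applies.

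(2) For each $x\notin M_0$ there is $U_x$ with $\dim_{G/U_x}(M/Sx)<\dim_GM$. The function $y\mapsto\dim_{G/U_x}(M/Sy)$ is locally constant, again because $\Hom(M,k[G/U_x])$ is finite. Now use the compactness of $M\setminus M_0$ and Lemma~\ref{basic}(3).
\end{proof}

The next result is modelled on the homological criterion of \cite[Cor. 2.5]{Ja20}, with reduced modules in place of submodules of a regular envelope.

\begin{prop}\label{crit}
If $H_1(G,M'\otimes M)=0$ for all reduced modules $M'$ and $M$, then $\irk_S=\rk_G$.
\end{prop}
\begin{proof}
Let $B\in\Mat_{n\times m}(S)$, and let $M=S^m/\mathfrak a$ be a reduced quotient of $S^m/S^nB$ of dimension $m-\rk_GB$. Take $a_1,\dots,a_s\in\mathfrak a$ which are linearly independent in $k\otimes_S\mathfrak a$, and let $A$ be the matrix with these rows. Since $S^m/S^sA$ maps onto $M$, we have $\rk_GA\le\rk_GB$.

We claim that $\rk_GA=s$. Otherwise the right module $S^s/AS^m$ has a non-zero reduced quotient $M'$. Let $e_1,\dots,e_s\in M'$ be the images of the standard basis. The element $\sum e_i\otimes a_i$ lies in the kernel of $M'\otimes_S\mathfrak a\to M'\otimes_SS^m$. This kernel is $\Tor_1^S(M',M)=0$. Applying a non-zero homomorphism $\lambda\colon M'\to k$, we get a non-trivial relation $\sum\lambda(e_i)\otimes a_i=0$ in $k\otimes_S\mathfrak a$. This contradiction proves the claim.

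Thus $\dim k\otimes_S\mathfrak a\le\rk_GB$, and $\mathfrak a$ is generated by at most $\rk_GB$ elements. As $\mathfrak a$ contains the rows of $B$, it follows that $\irk_SB\le\rk_GB$.
\end{proof}

Now fix finitely generated modules $M',M$ and a class $\theta\in H_1(G,M'\otimes M)$. For homomorphisms $f'\colon M'\to V'$ and $f\colon M\to V$ put
\[\langle f',f\rangle=(f'\otimes f)_*\theta\in H_1(G,V'\otimes V).\]
If a normal subgroup $K$ acts trivially on $V'$ and $V$, we write $\langle f',f\rangle_K$ for the image of this class in $H_1(G/K,V'\otimes V)$. The following lemma produces large orthogonal subspaces. It takes the place of the tangent space arguments used for general representations of quivers, as in \cite{CB}.

\begin{lem}\label{orth}
Let $W$ be a $G/K$-module of finite dimension $n$ such that $V\otimes W$ is free over $k[\![G/K]\!]$. There are subspaces $Z_i\le\Hom(M,V)$ and $Z_i'\le\Hom(M',V')$, for $1\le i\le n$, such that:
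\begin{enumerate}[label=\upshape(\arabic*)]
\item $\langle Z_i',Z_i\rangle_K=0$ for each $i$;
\item the $Z_i$ are the factors of a filtration of $\Hom(M,V\otimes W)$, and the $Z_i'$ are the factors of a filtration of $\Hom(M',V'\otimes W^*)$.
\end{enumerate}
The subspaces and filtrations are compatible with the module endomorphisms of $V$ and $V'$.
\end{lem}
\begin{proof}
Choose a composition series $0=W_0<\dots<W_n=W$, with annihilators $W_i^\perp\le W^*$. There are module maps $\alpha_i\colon W_i\to k$ and $\alpha_i'\colon W_{i-1}^\perp\to k$, with kernels $W_{i-1}$ and $W_i^\perp$, such that
\[\phi(w)=\alpha_i'(\phi)\,\alpha_i(w)\qquad(\phi\in W_{i-1}^\perp,\ w\in W_i).\]
Define
\[Z_i=(1\otimes\alpha_i)\circ\Hom(M,V\otimes W_i),\qquad Z_i'=(1\otimes\alpha_i')\circ\Hom(M',V'\otimes W_{i-1}^\perp).\]
Part (2) follows from the left exactness of $\Hom$, and the last assertion is clear. Let $f\in Z_i$ and $f'\in Z_i'$ come from $\tilde f$ and $\tilde f'$. Then $f'\otimes f$ is the composite
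\[M'\otimes M\xrightarrow{\ \tilde f'\otimes\tilde f\ }(V'\otimes W^*)\otimes(V\otimes W)\longrightarrow V'\otimes V,\]
where the second map is induced by the evaluation $W^*\otimes W\to k$. The middle term is free over $k[\![G/K]\!]$, so $H_1(G/K,-)$ vanishes on it. This proves (1).
\end{proof}

\section{The equality of the two ranks}\label{s:main}

By Proposition~\ref{crit}, Theorem~\ref{main} is a consequence of the following statement.

\begin{thm}\label{tor}
Let $G$ be as in Theorem~\ref{main}. Then $H_1(G,M'\otimes M)=0$ for all reduced modules $M'$ and $M$.
\end{thm}

We fix $\theta\in H_1(G,M'\otimes M)$ and open submodules $M_0'\le M'$ and $M_0\le M$. Since homology commutes with inverse limits, it is enough to show that
\begin{equation}\label{goal}
\theta\text{ maps to zero in }H_1(G,M'/M_0'\otimes M/M_0).
\end{equation}
Put $\beta=\dim_GM$ and $\beta'=\dim_GM'$. Let $\varepsilon$ be a constant given by Lemma~\ref{red}(2) for both modules. For any $\delta>0$ we can choose $U$ such that
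\begin{equation}\label{choice}
\dim_{G/U}M\le\beta+\delta,\qquad\dim_{G/U}(M/Sx)\le\beta-\varepsilon\quad(x\in M\setminus M_0),
\end{equation}
and such that the same holds for $M'$, $M_0'$ and $\beta'$.

\subsection{Free-by-analytic groups}
Assume (i), and choose $U$ for $\delta=\varepsilon/2$. Replacing $N$ by $N\cap U$, we may suppose that $N\le U$. Put $L=k[\![G/N]\!]$, and let $\Lambda$ and $\nu$ be as in Paragraph~\ref{ss:an}.

\begin{lem}\label{exact}
There are right $\Lambda$-submodules $Z'\le\Hom(M',L)$ and $Z\le\Hom(M,L)$ with $\langle Z',Z\rangle=0$ and $\nu(Z')+\nu(Z)\ge\beta'+\beta$.
\end{lem}
\begin{proof}
Let $K$ run over the subgroups $N\cap U'$. Let $\mu_K$ be the maximum of $\nu(Z')+\nu(Z)$ over the pairs of $\Lambda$-submodules with $\langle Z',Z\rangle_K=0$.

Take $W=k[G/U']$, of dimension $n$. It is free over $k[N/K]$. The module $L\otimes W$ is induced from the restriction of $W$ to $N/K$, so it is free over $k[\![G/K]\!]$. Apply Lemma~\ref{orth} with $V=V'=L$. By \eqref{harris} and Lemma~\ref{basic}(2),
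\[\sum_i\nu(Z_i)=\nu\bigl(\Hom(M\otimes W^*,L)\bigr)\ge\dim_G(M\otimes W^*)\ge n\beta.\]
Likewise $\sum_i\nu(Z_i')\ge n\beta'$. Hence $\mu_K\ge\beta'+\beta$.

It remains to find one pair that works for all $K$. By Shapiro's lemma,
\[H_1(G/K,L\otimes L)\cong H_1(N/K,k)\otimes L.\]
So this group is torsion-free for the right action of $\Lambda$ on the second copy of $L$, and by symmetry also for the action on the first. Call a $\Lambda$-submodule saturated if the quotient by it is torsion-free. It follows that a pair with $\langle Z',Z\rangle_K=0$ keeps this property when both members are replaced by their saturations.

The numbers $\mu_K$ take finitely many values and do not increase as $K$ shrinks. We consider only $K$ so small that $\mu_K$ has its least value $\mu$. Call a saturated pair $K$-optimal if $\langle Z',Z\rangle_K=0$ and $\nu(Z')+\nu(Z)=\mu$. Let $(Z_1',Z_1)$ and $(Z_2',Z_2)$ be $K$-optimal. The pairs
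\[(Z_1'+Z_2',\,Z_1\cap Z_2)\quad\text{and}\quad(Z_1'\cap Z_2',\,Z_1+Z_2)\]
are orthogonal, and their four values of $\nu$ add up to $2\mu$. So their saturations are $K$-optimal. Consequently there is exactly one $K$-optimal pair with $\nu(Z)$ minimal.

When $K$ shrinks, so does the set of $K$-optimal pairs. The minimal value of $\nu(Z)$ therefore does not decrease, and it is eventually constant. By uniqueness the corresponding pair is eventually constant too. This pair has $\langle Z',Z\rangle=0$, because $H_1(G,L\otimes L)=\varprojlim_KH_1(G/K,L\otimes L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tor} in case \textup{(i)}]
Take $Z'$ and $Z$ from Lemma~\ref{exact}. By \eqref{harris} and \eqref{choice} we have $\nu(Z')\le\beta'+\delta$, so $\nu(Z)>\beta-\varepsilon$. A finite generating set of $Z$ defines a map $M\to L^r$; let $Y$ be its image. If $x$ is in its kernel, then $Z\le\Hom(M/Sx,L)$, and so $\dim_{G/U}(M/Sx)\ge\nu(Z)>\beta-\varepsilon$. Thus $x\in M_0$, and $M\to M/M_0$ factors through $Y$. In the same way $Z'$ gives a quotient $Y'\le L^{r'}$ of $M'$ through which $M'\to M'/M_0'$ factors.

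For every module $P$ we have $H_2(G,L\otimes P)=H_2(N,P)=0$. Since $\cd G\le2$, also $H_2(G,Y'\otimes P)=0$. Taking $P=L^r/Y$ and $P=L^{r'}/Y'$, we see that both maps
\[H_1(G,Y'\otimes Y)\longrightarrow H_1(G,Y'\otimes L^r)\longrightarrow H_1(G,L^{r'}\otimes L^r)\]
are injective. The image of $\theta$ in the last group is zero, as $\langle Z',Z\rangle=0$. So its image in the first group is zero, and \eqref{goal} follows.
\end{proof}

\subsection{Modules of subexponential growth}
Assume (ii). Put $\kappa=1+3c+3c^2$, choose $U$ for $\delta=\varepsilon/(5\kappa)$, and choose $a\ge1$ with $I^ak[G/U]=0$. The argument above will be run on finite pieces of $L$.

\begin{lem}\label{pieces}
There are surjections $V_2\to V_1\to V_0\ne0$, obtained by tensoring surjections of finite modules with $k[G/U]$, such that:
\begin{enumerate}[label=\upshape(\arabic*)]
\item $\dim V_2\le2\kappa\dim V_0$;
\item for $t=1,2$ and every quotient $P$ of a finite power of $V_{t-1}$, the map $H_2(G,V_t\otimes P)\to H_2(G,V_0\otimes P)$ is zero.
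\end{enumerate}
\end{lem}
\begin{proof}
Let $w_i=\dim L_{ia}/L_{(i+1)a}$. For some $i$ we have $w_i>0$ and $w_i+\dots+w_{i+\kappa-1}\le2\kappa w_i$. Indeed, otherwise every non-zero $w_i$ would be followed within $\kappa$ steps by a term larger than $2w_i$, and the growth would be exponential. Fix such an $i$ and put $L(j)=L_{ia}/L_{ia+j}$. Since $H_2(G,-)$ preserves injections, the maps $H_2(G,L(j+c))\to H_2(G,L(j))$ are zero.

We claim that, for a finite module $P$ with $I^\ell P=0$, the map
\[H_2(G,L(j+c\ell)\otimes P)\to H_2(G,L(j)\otimes P)\]
is zero. A class on the left vanishes in $H_2(G,L(j+c\ell-c)\otimes P/IP)$. So its image in $H_2(G,L(j+c\ell-c)\otimes P)$ comes from $H_2(G,L(j+c\ell-c)\otimes IP)$. The claim follows by induction on $\ell$.

Now put
\[V_0=k[G/U]\otimes L(a),\quad V_1=k[G/U]\otimes L(a+3ac),\quad V_2=k[G/U]\otimes L(\kappa a).\]
Then (1) holds. If two modules are killed by $I^\ell$ and $I^{\ell'}$, their tensor product is killed by $I^{\ell+\ell'}$. So for $P$ as in (2), the module $k[G/U]\otimes P$ is killed by $I^{3a}$ if $t=1$, and by $I^{3a+3ac}$ if $t=2$. Thus (2) follows from the claim.
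\end{proof}

\begin{proof}[Proof of Theorem~\ref{tor} in case \textup{(ii)}]
The sets $\Hom(M',V_1)$ and $\Hom(M,V_2)$ are finite. So there is an open normal subgroup $K$, acting trivially on $V_2$, such that $\langle f',f\rangle_K=0$ implies $\langle f',f\rangle=0$ for $f'$ and $f$ in these sets. Apply Lemma~\ref{orth} with $W=k[G/K]$ and average, using Lemma~\ref{basic}(2). We obtain $Z'\le\Hom(M',V_1)$ and $Z\le\Hom(M,V_2)$ with
\[\langle Z',Z\rangle=0,\qquad\frac{\dim Z'}{\dim V_1}+\frac{\dim Z}{\dim V_2}\ge\beta'+\beta.\]
By Lemma~\ref{basic}(1) and \eqref{choice}, the first fraction is at most $\beta'+\delta$, so the second is at least $\beta-\delta$. For the same reason the kernel of $\Hom(M,V_2)\to\Hom(M,V_0)$ has dimension at most $(\beta+\delta)(\dim V_2-\dim V_0)$. Hence the image of $Z$ in $\Hom(M,V_0)$ has dimension at least
\[\beta\dim V_0-2\delta\dim V_2>(\beta-\varepsilon)\dim V_0.\]
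By Lemma~\ref{basic}(1) and \eqref{choice}, this image is not contained in $\Hom(M/Sx,V_0)$ for any $x\notin M_0$.

A basis of $Z$ defines a map $M\to V_2^r$. Let $Y$ be the image of $M$ in $V_0^r$. We have just shown that $M\to M/M_0$ factors through $Y$. Similarly, a basis of $Z'$ defines a map $M'\to V_1^{r'}$ with image $Y_1'$, and $M'\to M'/M_0'$ factors through the image $Y'$ of $Y_1'$ in $V_0^{r'}$. Put $P'=V_1^{r'}/Y_1'$ and $P=V_0^r/Y$.

The class $\theta$ vanishes in $H_1(G,V_1^{r'}\otimes V_2^r)$. So its image in $H_1(G,Y_1'\otimes V_2^r)$ is the boundary of a class in $H_2(G,P'\otimes V_2^r)$. By Lemma~\ref{pieces}(2) that class vanishes in $H_2(G,P'\otimes V_0^r)$. Therefore $\theta$ vanishes in $H_1(G,Y_1'\otimes V_0^r)$.

It follows that the image of $\theta$ in $H_1(G,Y_1'\otimes Y)$ is the boundary of a class in $H_2(G,Y_1'\otimes P)$. The composite
\[H_2(G,Y_1'\otimes P)\longrightarrow H_2(G,Y'\otimes P)\hookrightarrow H_2(G,V_0^{r'}\otimes P)\]
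factors through $H_2(G,V_1^{r'}\otimes P)$, so it is zero by Lemma~\ref{pieces}(2). Hence the first arrow is zero and $\theta$ vanishes in $H_1(G,Y'\otimes Y)$. This gives \eqref{goal}, and completes the proofs of Theorems~\ref{tor} and~\ref{main}.
\end{proof}

\section{Initial forms and one-relator groups}\label{s:onerel}

We keep the notation of Paragraph~\ref{ss:jac}, with all relators non-trivial. The initial form $\rho_i$ of $r_i$ is the lowest non-zero homogeneous component of $r_i-1$. Let $n_i$ be its degree, and write $\rho_i=\sum_jX_j\rho_{ji}$.

\begin{prop}\label{lift}
Let $\xi=(\xi_1,\dots,\xi_d)$ be endomorphisms of a finite vector space $E\ne0$ over $k$. Suppose that $\rho_i(\xi)=0$ for all $i$, and that $J(\xi)=(\rho_{ji}(\xi))\colon E^e\to E^d$ is injective. Then $\cd G\le2$ and $G$ satisfies condition \textup{(ii)} of Theorem~\ref{main}.
\end{prop}
\begin{proof}
Let $E_0,E_1,\dots$ be copies of $E$. We construct $G$-modules $V_l=E_0\oplus\dots\oplus E_{l-1}$ with $V_{l+1}/E_l=V_l$, such that $X_j$ maps $E_n$ into $\bigoplus_{m>n}E_m$ and its component $E_n\to E_{n+1}$ is $\xi_j$. We start with the trivial module $V_1$.

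Suppose that $V_l$ is given. For $0\ne v=(v_i)\in V_l^e$, let $o(v)$ be the least number $n+n_i-1$ such that $v_i$ has a non-zero component in $E_n$. Then $Jv$ has no components in degrees below $o(v)$. If $o(v)<l$, its component in degree $o(v)$ is $J(\xi)\bar v$ for some non-zero $\bar v\in E^e$, and so it is non-zero. Therefore:
\begin{enumerate}[label=(\alph*)]
\item if $Jv=0$, then $o(v)\ge l$;
\item $JV_l^e\cap E_{l-1}^d\le J(\xi)E^e$.
\end{enumerate}
The map $E_{l-1}^d\to E_l$, $(u_j)\mapsto\sum\xi_ju_j$, kills $J(\xi)E^e$ because $\rho_i(\xi)=0$. By (b) it extends to a linear map $(Y_1,\dots,Y_d)\colon V_l^d\to E_l$ which kills $JV_l^e$. Let $X_j$ act on $V_l\oplus E_l$ by $(v,u)\mapsto(X_jv,Y_jv)$. Then $r_i-1$ sends $(v,u)$ to $(0,\sum_jY_jr_{ji}v)=0$. This defines $V_{l+1}$.

Put $L=\varprojlim V_l$, $L_l=\ker(L\to V_l)$ and $c=\max n_i$. By (a), $\ker J_{V_l}\le(L_{l-c}/L_l)^e$ for $l\ge c$. These kernels have bounded dimension, so $\rk_GJ=e$ by Lemma~\ref{basic}(2). Now Lemma~\ref{jac} shows that $\cd G\le2$ and that $H_2(G,V_l)\to H_2(G,V_{l-c})$ is zero. Finally, $\dim V_l$ grows linearly.
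\end{proof}

\begin{proof}[Proof of Corollary~\ref{onerel}]
The initial form $\rho=\sum X_j\rho_j$ of $r$ lies in the free restricted Lie algebra on the $X_j$ \cite[Thm. 6.5]{La}. So it is a Lie polynomial if its degree $n$ is prime to $p$.

Assume that $\rho$ is a Lie polynomial. Let $\mathfrak n$ be the free Lie algebra on the $X_j$ modulo its terms of degree at least $n$, and let $R$ be the universal enveloping algebra of $\mathfrak n$. Then $\rho=0$ in $R$. Since $R$ agrees with the free associative algebra in degrees below $n$, some $\rho_j$ is non-zero in $R$.

Let $q\ge n$ be a power of $p$. The $q$-th powers of the elements of a basis of $\mathfrak n$ are central in $R$. By the Poincar\'e--Birkhoff--Witt theorem they generate a polynomial ring $C$, and $R$ is a domain which is free of finite rank over $C$. So left multiplication by $\rho_j$ has non-zero determinant in $C$. Choose a maximal ideal $\mathfrak m$ of $C$ not containing this determinant. Then $E=R/\mathfrak mR$ is finite and $\rho_j$ acts invertibly on it. Apply Proposition~\ref{lift} and Theorem~\ref{main}.
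\end{proof}

For relators of degree prime to $p$, the bound $\cd G\le2$ obtained on the way was known; see \cite{Ga}. In the examples below $[x,y]=x^{-1}x^y$. We use that the normalizer of a non-trivial procyclic subgroup of a free pro-$p$ group is abelian.

\begin{exmp}\label{ex1}
Let $G=\langle x,y,z\mid[x,y]=x^{p^2},\ [y,z]=y^{p^2}\rangle$. Killing $x$ gives the analytic quotient $H=\Z_p\rtimes\Z_p$. The rows of $J$ belonging to $x$ and $z$ form a diagonal matrix whose diagonal entries are $\pm(y-1)$ modulo $I^2$. These entries are non-zero in the domain $k[\![H]\!]$, so $\rk_HJ=2$. By Lemma~\ref{jac}(3), $G$ is free-by-analytic and $\cd G\le2$.

In particular $G$ is torsion-free. The element $x$ survives in the abelianization, so it has infinite order. An open subgroup contains $x^q,y^q,z^q$ for some power $q$ of $p$, and each of its homomorphisms to $\Z_p$ kills $x^q$ and $y^q$. But $y^q$ normalizes $\langle x^q\rangle$ without centralizing it. So $G$ is not virtually free-by-$\Z_p$.
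\end{exmp}

\begin{exmp}\label{ex2}
Let $G=\langle x,y\mid[x,x^y]=x^{p^2}\rangle$. The initial form is $[X,[X,Y]]$, so Corollary~\ref{onerel} applies. As before, $x$ has infinite order. Put $z=x^y$, so that $x^z=x^{1+p^2}$.

In the Lie algebra of an analytic quotient $G/N$ we have $\operatorname{Ad}(z^{-1})\log x=(1+p^2)\log x$. Hence $\operatorname{ad}\log x$ is nilpotent, and so is its conjugate $\operatorname{ad}\log z$. Then the eigenvalues of $\operatorname{Ad}(z)$ are roots of unity, which forces $\log x=0$. So $N$ contains $x^q$ and $z^q$ for some power $q$ of $p$, and $N$ is not free. Thus $G$ is not free-by-analytic.
\end{exmp}

\section{Universality of the rank function}\label{s:univ}

Here we bound arbitrary Sylvester matrix rank functions by $\rk_G$, with no continuity assumption. The argument is a form of Weierstrass division.

\begin{prop}\label{weier}
Let $A$ be a matrix over $S$. Suppose that there is a continuous representation $\varphi\colon G\to\GL_n(k[\![t]\!])$, $n\ge1$, such that $\varphi(A)$ has rank $n\rk_GA$ over $k(\!(t)\!)$. Then $\rk A\le\rk_GA$ for every Sylvester matrix rank function $\rk$ on $S$.
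\end{prop}
\begin{proof}
Put $r=n\rk_GA$ and $V_l=(k[t]/t^l)^n$. Let $T$ be the image of $A$ under the homomorphism $S\to\Mat_n(S[\![t]\!])$ given by $g\mapsto\varphi(g)g$. Modulo $t^l$, the matrix $T$ acts as $A_{V_l\otimes S}$. This is a map of free right $S$-modules; let $T_l$ be its matrix. A composition series of $V_l$ makes $T_l$ block triangular, with $nl$ diagonal blocks equal to $A$. Hence $nl\rk A\le\rk T_l\le\irk_ST_l$. It suffices to show that $\irk_ST_l\le rl+h$ with $h$ independent of $l$.

After permuting rows and columns, write $T=\left(\begin{smallmatrix}C&B\\D&F\end{smallmatrix}\right)$, where $C$ is $r\times r$ and its augmentation $C_0\in\Mat_r(k[\![t]\!])$ is non-singular. Then $C$ is invertible over each local ring $k(\!(t)\!)[G/U]$, and hence over $\Omega=\varprojlim_Uk(\!(t)\!)[G/U]$. By Lemma~\ref{basic}(2), the $k(\!(t)\!)$-linear map defined by $T$ over $k(\!(t)\!)[G/U]$ has rank
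\[\lim_{l\to\infty}\tfrac1l\rank A_{V_l\otimes k[G/U]}\le r|G:U|.\]
The block $C$ already has rank $r|G:U|$. So the Schur complement $F-DC^{-1}B$ vanishes over $\Omega$.

Let $\pi\colon\Omega\to S[\![t]\!]$ be the right $S$-linear map which deletes the negative powers of $t$. On $E=S[\![t]\!]^r$ define the right $S$-linear map
\[\gamma(x)=\begin{pmatrix}x\\ \pi(DC^{-1}x)\end{pmatrix}.\]
Since $F=DC^{-1}B$, the image of $T$ over $S[\![t]\!]$ lies in $\gamma(E)$. The module $E/CE$ has coinvariants $k[\![t]\!]^r/C_0k[\![t]\!]^r$, of finite dimension $h$. By Nakayama's lemma $E=CE+E_0$, where $E_0$ is generated over $S$ by $h$ elements. Thus the image of $T$ lies in $\binom{C}{D}E+\gamma(E_0)$. Modulo $t^l$ this module is generated over $S$ by $rl+h$ elements, as required.
\end{proof}

\begin{lem}\label{character}
Let $G$ be as in Theorem~\ref{univ} and let $A$ be a matrix over $S$. There are $U$ and a trivial or surjective homomorphism $\chi\colon U\to\Z_p$ such that the representation of $G$ on $S\otimes_{k[\![U]\!]}k[\![\Z_p]\!]$ satisfies the hypothesis of Proposition~\ref{weier}, where $k[\![\Z_p]\!]=k[\![t]\!]$.
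\end{lem}
\begin{proof}
By Lemma~\ref{attain} there are $N\le U$ with $U/N\cong\Z_p^m$ and $\rk_{G/N}A=\rk_GA$. Let $A$ act on $k[\![G/N]\!]$, viewed as a free right $k[\![\Z_p^m]\!]$-module. The resulting matrix has a non-zero minor $f$ of size $|G:U|\rk_GA$.

If $m\ge2$, choose a generator $g$ of each of the infinitely many direct factors of $\Z_p^m$ of rank one. The elements $g-1$ are pairwise non-associated primes of the factorial ring $k[\![\Z_p^m]\!]$, so one of them does not divide $f$. Thus $f$ survives over a quotient $\Z_p^{m-1}$. By induction we find $\chi$ with $\chi(f)\ne0$, trivial only if $m=0$. So the rank of $A$ on the induced representation is at least $|G:U|\rk_GA$. It is not larger, by Lemma~\ref{basic}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{univ}]
The inequality follows from Proposition~\ref{weier} and Lemma~\ref{character}. If $H=G$, then $\rk_G$ is integer-valued by the proof of Lemma~\ref{attain}, and it is positive on non-zero elements. By \cite{Ma} it is the rank function of a division ring of fractions of $S$. The inequality says that this division ring is universal.
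\end{proof}

For instance, the theorem applies with $H=G$ to all subgroups of direct products of free pro-$p$ groups. To see this, let $R$ be open and normal in a free pro-$p$ group $F$ of finite rank. If $g\notin R$ and $g^p\in R$, then $g$ belongs to a basis of $\langle g,R\rangle$, so $g^p\notin[R,R]$. Hence the virtually abelian group $F/[R,R]$ is torsion-free.

\section{Sylvester domains and second homology}\label{s:char}

In this section $G$ is finitely generated. The next lemma is in the spirit of the argument of Jaikin-Zapirain and M. Linton \cite{JL}, who deduce finiteness properties of two-dimensional abstract groups from the vanishing of the second $L^2$-Betti number.

\begin{lem}\label{kernel}
Assume that $\cd G\le2$ and $\beta_2(G)=0$. For $Y\in\Mat_{n\times m}(S)$, the module $K=\{x\in S^n\mid xY=0\}$ is generated by the rows of an $s\times n$ matrix $B$ with $\rk_GB=s$.
\end{lem}
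\begin{proof}
Let $b_1,\dots,b_s\in K$ be linearly independent in $k\otimes_SK$. It suffices to show that the matrix with these rows has rank $s$. Indeed, then $s\le n$, and we take $s$ maximal.

Put $\mathfrak a=S^nY$, and let $\mathfrak b\ge\mathfrak a$ be an open submodule of $S^m$. Extend $S^n\to\mathfrak a$ to a surjection $S^{n+n'}\to\mathfrak b$, with kernel $K'\ge K$. The kernel of $k\otimes_SK\to k\otimes_SK'$ equals the kernel of $H_1(G,\mathfrak a)\to H_1(G,\mathfrak b)$. Since $H_1(G,\mathfrak a)=\varprojlim_{\mathfrak b}H_1(G,\mathfrak b)$, we can choose $\mathfrak b$ so that the $b_i$ stay independent in $k\otimes_SK'$.

Let $X=S^m/\mathfrak b$. The module $K'$ is free, because $H_1(G,K')=H_3(G,X)=0$. The kernel of $k[G/U]\otimes_SK'\to k[G/U]^{n+n'}$ is $H_2(U,X)$, whose dimension is at most $\dim X\cdot\dim H_2(U,k)$. As $\beta_2(G)=0$, it follows that $K'$ has finite rank and that every basis of $K'$ forms a matrix of full row rank for $\rk_G$. The $b_i$ are part of such a basis.
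\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}]
Suppose that (C) holds, and let $\mathcal D$ be the universal division ring of fractions of $S$. Then $G$ is finitely presented and $\cd G\le2$ by \cite[Prop. 3.3]{JS}. Moreover, the abstract group $\Tor_1^S(I,\mathcal D)$ vanishes by \cite[Prop. 2.2]{Ja20}, since $I\le\mathcal D$. So the Jacobian matrix of a minimal presentation satisfies
\begin{equation}\label{full}
\irk_SJ=\rk_{\mathcal D}J=e.
\end{equation}
Under (A) this gives $\rk_GJ=e$, and (B) follows from Lemma~\ref{jac}.

Assume (B), and let $XY=0$ for matrices $X$ with $n$ columns and $Y$ with $n$ rows. Take $B$ as in Lemma~\ref{kernel}. By the same lemma for right modules, the right kernel of $B$ is generated by the columns of an $n\times s'$ matrix $B'$ with $\rk_GB'=s'$. The matrix $X$ factors through $B$, the matrix $Y$ factors through $B'$, and $BB'=0$. Therefore
\[\irk_SX+\irk_SY\le s+s'=\rk_GB+\rk_GB'\le n.\]
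This is Sylvester's law of nullity, which characterizes Sylvester domains \cite{DS}. So (C) holds.

(1) Under (B) some open subgroup has finite $H_2$, so $G$ is finitely presented. For a minimal presentation $\rk_GJ=e$ by Lemma~\ref{jac}(1). Lemmas~\ref{attain} and~\ref{jac}(3) show that $G$ is free-by-analytic. Conversely, a free-by-analytic group with $\cd G\le2$ satisfies (A) by Theorem~\ref{main}.

(2) Assume (C), so that $\cd G\le2$. By Theorem~\ref{main} it is enough to know that $G$ is free-by-analytic. Let $G$ be the pro-$p$ completion of a finitely generated residually torsion-free nilpotent group $\Gamma$. As $G$ is finitely presented, finitely many relators of $\Gamma$ present it. So the right module $I$ has a finite presentation matrix $A$ with entries in $k[\Gamma]$.

By \cite[Thm. 1.2 and Cor. 1.3]{Ja21}, the ring $k[\Gamma]$ has a universal division ring of fractions, and its rank function is the limit of the ranks over the Ore division rings of the algebras $k[\Gamma/\Gamma_i]$, for a residual chain $\Gamma_i$ with torsion-free nilpotent quotients. Hence for some $i$ the rank of $A$ over the Ore division ring of $k[\Gamma/\Gamma_i]$ is at least $\rk_{\mathcal D}A$. The pro-$p$ completion of $\Gamma/\Gamma_i$ is a torsion-free analytic quotient $G/N$, and $k[\Gamma/\Gamma_i]$ embeds into $k[\![G/N]\!]$. So $\rk_{G/N}A\ge\rk_{\mathcal D}A$. Since $A$ and $J$ present the same module, \eqref{full} gives $\rk_{G/N}J=e$. Then $N$ is free by Lemma~\ref{jac}(3).

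(3) Assume (C). Theorem~\ref{univ}, applied to $\irk_S$, gives (A), and so $\rk_GJ=e$. Take $\chi\colon U\to\Z_p$ from Lemma~\ref{character} for the matrix $J$. Then $J$ is injective on the induced representation, that is, $H_2(U,k[\![\Z_p]\!])=0$. So $\ker\chi$ is free. If $\chi$ is surjective, $U$ is free-by-$\Z_p$. Otherwise $U$ is free, and it is non-trivial because $G$ is torsion-free, so again it is free-by-$\Z_p$. The converse is \cite[Thm. 1.1]{JS}.
\end{proof}

\end{document}
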